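\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\widehat{0}}
\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ev}{{\bf e}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\zetabar}{\overline{\zeta}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\wtl}{\widetilde}
\DeclareMathOperator{\link}{link}

\begin{document}

\title{Arrangements without clean intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
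\maketitle

\begin{abstract}
The Ehrenborg--Readdy formula for the $\cd$-index of a manifold arrangement assumes that the submanifolds are smooth and meet cleanly. We show that
($i$)~the formula holds unchanged for topological submanifolds whose intersections are manifolds,
($ii$)~with an intrinsic weight on the intersection poset, it holds for every Whitney stratification, and
($iii$)~the values it takes on the Whitney stratifications of a given manifold have an explicit description.
We also find all linear inequalities for topological manifold arrangements. For clean arrangements we prove that this problem is equivalent to the one for linear subspaces, and we solve it through dimension four.
\end{abstract}

\section{Introduction}

In~\cite{ER} Ehrenborg and Readdy compute the $\cd$-index of the stratification that a family of submanifolds cuts out on the boundary of a compact manifold. Their answer~\cite[Theorem~7.3]{ER} involves only the intersection poset and the dimensions and Euler characteristics of the manifolds. It is proved for smooth submanifolds that intersect cleanly, meaning that the family is locally diffeomorphic to a family of linear subspaces. This excludes tangencies and singular intersections, as well as singular members.

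The $\cd$-index was introduced to record the flag numbers of polytopes and Eulerian posets~\cite{BK,Stanley}. Ehrenborg, Goresky and Readdy~\cite{EGR} defined it for Whitney stratifications by counting flags with Euler characteristics of links. The first formula for arrangements is due to Billera, Ehrenborg and Readdy~\cite{BER}, who obtained the $\cd$-index of an oriented matroid by applying a linear operator~$\omega$ to the flag data of its lattice of flats. Analogues are known for affine and toric arrangements~\cite{ERS} and for oriented interval greedoids~\cite{ST}; see the survey~\cite{Bayer}. Dorpalen-Barry, Maglione and Stump~\cite{DMS} and Hoster, Stump and Vecchi~\cite{HSV} have since extended the algebraic side of the formula to all graded posets, with an additional parameter. Regions and faces have been counted in wider topological settings by Zaslavsky~\cite{Zaslavsky} and Deshpande~\cite{Deshpande}. For Euler flag enumeration, the theorem in~\cite{ER} is the most general geometric result of this kind that we know.

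Two questions about the values of the $\cd$-index accompany this work. The introduction of~\cite{EGR} asks for the linear inequalities that hold for Whitney stratified manifolds. The last section of~\cite{ER} asks for the inequalities that hold for manifold arrangements, beginning with codimension one.

In this paper we remove the clean intersection hypothesis and then determine the range of the resulting formula. Sections~\ref{s_prelim} and~\ref{s_arr} set up a notion of arrangement that includes all Whitney stratifications and all families of topological submanifolds with manifold intersections. In the second case the embeddings may be wild, so links are replaced by local homology. Section~\ref{s_omega} contains the algebraic identity that we need.

The main result is Theorem~\ref{t_main} in Section~\ref{s_main}. It says that the Ehrenborg--Readdy formula is valid in this generality once the zeta function of the intersection poset is replaced by a local density. The density of a set does not depend on its embedding, and it equals~$1$ at a manifold point. Hence for arrangements of manifolds the original formula needs no change.

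In Section~\ref{s_range} we characterize the $\cd$-indexes of the Whitney stratifications of the boundary of any given compact smooth manifold; see Theorem~\ref{t_range}. When the boundary has dimension $n$, every valid linear inequality follows from
\begin{equation}
\fbar_{\{1\}} \geq 0, \qquad \fbar_{\{1,2\}} \geq 0, \qquad \ldots, \qquad \fbar_{\{1,2,\ldots,n\}} \geq 0 .
\label{e_ineq}
\end{equation}
This answers the question in~\cite{EGR}. In Section~\ref{s_ineq} we prove that the same list is complete for topological manifold arrangements. For clean arrangements, in arbitrary codimension or in codimension one, we characterize the $\cd$-indexes in terms of those of linear arrangements. In dimension four, cleanness adds exactly one inequality to~\eqref{e_ineq}. The concluding remarks state what is left open.

\section{Preliminaries}
\label{s_prelim}

Let $\av$ and $\bv$ be non-commuting variables, and put $\cv=\av+\bv$, $\dv=\av\bv+\bv\av$ and $\ev=\av-\bv$. Then $\ev^2=\cv^2-2\dv$. We write $w^*$ for the polynomial obtained by reversing each monomial of $w$, and set
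$$ E_m=\begin{cases} \ev^m & \text{if $m$ is even,}\\ \cv\,\ev^{m-1} & \text{if $m$ is odd.}\end{cases} $$

Following~\cite{EGR}, a {\em quasi-graded poset} $(P,\rho,f)$ consists of a finite bounded poset $P$, a strictly increasing integer-valued function $\rho$, and an element $f$ of the rational incidence algebra with $f(x,x)=1$ for all $x$. Write $\rho(x,y)=\rho(y)-\rho(x)$. For $x<y$ the {\em $\ab$-index} of $[x,y]$ is
$$ \Psi_f(x,y)=\sum_{x=x_0<\cdots<x_k=y} f(x_0,x_1)\cdots f(x_{k-1},x_k)\cdot
\ev^{\rho(x_0,x_1)-1}\,\bv\cdots\bv\,\ev^{\rho(x_{k-1},x_k)-1} . $$
The $\ab$-index of the whole poset is denoted by $\Psi(P)$. The flag number $\fbar_S$ is the coefficient in $\Psi(P)$ of the word in $\ev$ and $\bv$ that has $\bv$ exactly in the positions $S$.

Let $\delta$ be the identity of the incidence algebra and $\zeta$ the ordinary zeta function. The rule $\wtl f(x,y)=(-1)^{\rho(x,y)}f(x,y)$ defines an involutive automorphism of this algebra. The poset is {\em Eulerian} if $\wtl f f=\delta$. By~\cite[Section~4]{EGR}, this holds if and only if the $\ab$-index of every interval is a polynomial in $\cv$ and $\dv$. This polynomial is the {\em $\cd$-index}, and it has integer coefficients when $f$ is integer-valued.

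Manifolds are topological and without boundary unless stated otherwise. They may be disconnected, but all components have the same dimension. Cohomology has coefficients in $\Zzz_2$, and $H_c^*$ denotes sheaf cohomology with compact supports~\cite{Bredon}. Let $A$ be a locally closed subset of a compact metric space $X$. For $p\in X$ put
$$ {\cal H}_i(A)_p=\varinjlim_{U\ni p}\ {\rm Hom}\big(H^i_c(A\cap U),\Zzz_2\big), $$
where $U$ runs over the open neighborhoods of $p$. Define
$$ \chi_c(A)=\sum_i(-1)^i\dim H^i_c(A), \qquad \chi_p(A)=\sum_i(-1)^i\dim{\cal H}_i(A)_p , $$
whenever the total dimension is finite. For compact $A$ we write $\chi(A)=\chi_c(A)$. If $p\in A$ then $\chi_p(A)$ depends only on the germ of the space $A$ at $p$. If $p\notin\overline A$ then $\chi_p(A)=0$.

\begin{lemma}
\label{l_local}
\begin{itemize}
\item[(i)] Let $B$ be closed in $A$. If $\chi_p$ is defined for two of the sets $A$, $B$, $A-B$, then it is defined for the third, and $\chi_p(A)=\chi_p(B)+\chi_p(A-B)$. The same holds for $\chi_c$.
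\item[(ii)] If $A$ is a $k$-manifold then $\chi_c(A)=(-1)^k\chi(A)$ and ${\cal H}_i(A)_p\cong\varinjlim H^{k-i}(A\cap U)$.
\item[(iii)] If $A$ is a compact $k$-manifold with possibly empty boundary, then $\chi_p(A)=(-1)^k$ for $p\in A-\partial A$, and $\chi_p(A)=0$ for all other $p$.
\end{itemize}
\end{lemma}
\begin{proof}
The long exact sequence in $H^*_c$ for a closed subset and its complement is natural with respect to open inclusions. Dualization and direct limits preserve exactness, which proves~(i). Part~(ii) is Poincar\'e duality, which is also natural for open inclusions. For~(iii), take the limit over coordinate balls or half-balls.
\end{proof}

\section{Arrangements}
\label{s_arr}

\begin{definition}
\label{d_arr}
An {\em arrangement} in a non-empty compact metric space $X$ is a finite collection $P$ of closed subsets, called {\em flats}, which contains $\hz=X$ and $\emptyset$. It is ordered by reverse inclusion and satisfies two conditions.
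\begin{itemize}
\item[(i)] The {\em strata} $x^\circ=x-\bigcup_{y>x}y$, for $x\neq\emptyset$, are pairwise disjoint non-empty manifolds. With $\dim x=\dim x^\circ$ and $\dim\emptyset=-1$, the relation $x<y$ implies $\dim x>\dim y$.
\item[(ii)] For each flat $x$ the numbers $\chi(x)$ and $\chi_p(x)$ are defined, and $p\mapsto\chi_p(x)$ is constant on each stratum.
\end{itemize}
\end{definition}

A flat $x$ is the disjoint union of the strata $z^\circ$ with $z\geq x$. Removing the stratum of an inclusion-maximal flat from a union of flats leaves a union of flats. By induction and Lemma~\ref{l_local}(i), both $\chi_c$ and $\chi_p$ are therefore defined on strata, and their values on a flat are the sums of their values on its strata. It follows that $\chi_p(x^\circ)$ is also constant on each stratum.

Give $P$ the rank function $\rho(x)=\dim X-\dim x$. For non-empty flats $x\leq y$ and $p\in y^\circ$ define
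$$ \sigma(x,y)=(-1)^{\dim x}\chi_p(x^\circ), \qquad \sigma(x,\emptyset)=\chi(x^\circ), \qquad \sigma(\emptyset,\emptyset)=1 . $$
By Lemma~\ref{l_local}(ii), $\sigma(x,y)$ is the Euler characteristic of the germ of $x^\circ$ near $p$. The {\em face poset} $T$ is the dual of $P$, viewed as a poset of strata, with rank function $\dim+1$ and weight $\zetabar(y^\circ,x^\circ)=\sigma(x,y)$. Thus $\Psi(T)^*=\Psi_\sigma(X,\emptyset)$, and $T$ is Eulerian exactly when $\wtl\sigma\sigma=\delta$.

Let $\tau=\wtl\zeta\sigma$. The additivity just noted gives
\begin{equation}
\tau(x,y)=(-1)^{\dim x}\chi_p(x) \ \text{ for } p\in y^\circ, \qquad
\tau(x,\emptyset)=(-1)^{\dim x}(\chi(x)-1).
\label{e_tau}
\end{equation}

From now on $M$ is a compact manifold whose boundary is non-empty and has dimension $n$. (In~\cite{ER} the letter $n$ denotes $\dim M$.) If $P$ is an arrangement in $\partial M$, then $P\cup\{M\}$ is an arrangement in $M$. We call its face poset the {\em stratification induced} by $P$.

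Our first class of examples consists of the Whitney stratifications of $\partial M$, where $M$ is smooth. We take the strata in $\partial M$ to be connected. Splitting strata into components preserves the Whitney conditions and finiteness, and the frontier condition is then automatic~\cite[Chapter~II]{GWPL}.

\begin{theorem}[Ehrenborg--Goresky--Readdy {\cite[Theorem~6.10]{EGR}}]
\label{t_EGR}
Order the strata of a Whitney stratification of $\partial M$, together with $\emptyset$ and the interior of $M$, by inclusion of closures. With rank function $\dim+1$ and weights $\zetabar(\emptyset,B)=\chi(B)$ and $\zetabar(A,B)=\chi(\link_B(A))$ for $\emptyset<A<B$, this face poset is Eulerian.
\end{theorem}

A point $p$ of a stratum $A$ has a neighborhood that is homeomorphic, preserving strata, to the product of $\Rrr^{\dim A}$ and the open cone on the link~\cite[Part~I, Section~1.4]{GM}. Lemma~\ref{l_local}(ii) therefore gives $\chi(\link_B(A))=(-1)^{\dim B}\chi_p(B)$. So the weights in Theorem~\ref{t_EGR} obey the same rule as ours. The next lemma is a version of the merging of strata used in~\cite{EGR,ER}.

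\begin{lemma}
\label{l_merge}
Let $T$ and $T'$ be face posets of arrangements or Whitney stratifications of the same space. Suppose that each stratum of $T$ is a union of strata of $T'$ that are open in it. Then $\Psi(T)=\Psi(T')$. If $T'$ is Eulerian then so is $T$.
\end{lemma}
\begin{proof}
Extend the weights by zero to all pairs. For $A,B\in T$ and any piece $A'\in T'$ of $A$, additivity gives $\zetabar(A,B)=\sum_{B'}\zetabar{}'(A',B')$, where $B'$ runs over the pieces of $B$. By iteration, the product of the weights along $A_0\leq\cdots\leq A_k$ is the sum of the products along all lifts that start at a fixed piece of $A_0$. Strict chains starting at $\emptyset$ give the first claim, and $k=2$ gives the second.
\end{proof}

Thus a Whitney stratification of $\partial M$ yields an arrangement whose flats are $\partial M$, $\emptyset$ and the closures of the strata of dimension less than $n$. The induced stratification is Eulerian and has the original $\cd$-index. Recall that any finite family of compact subanalytic sets in a real analytic manifold is compatible with some Whitney stratification~\cite{GM}. This class therefore covers analytic submanifolds with arbitrary intersections.

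The second class involves no smoothness or tameness.

\begin{definition}
\label{d_manifold}
A {\em manifold arrangement} in an $n$-manifold $N$ is a finite family $\{N_i\}$ of subsets such that, for every non-empty index set $I$, the intersection $\bigcap_{i\in I}N_i$ is a finite disjoint union of compact connected manifolds of dimension less than $n$. Its {\em intersection poset} consists of $N$, $\emptyset$ and the components of these intersections. The arrangement is {\em clean} if $N$ and the $N_i$ are smooth and the family is locally diffeomorphic to a family of linear subspaces.
\end{definition}

The arrangements of~\cite{ER} are the clean ones. Definition~\ref{d_manifold} also admits tangencies of any order and wild embeddings such as the horned sphere.

\begin{proposition}
\label{p_manifold}
The intersection poset of a manifold arrangement in $\partial M$ satisfies Definition~\ref{d_arr}. Every arrangement in $\partial M$ whose flats are manifolds induces an Eulerian stratification.
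\end{proposition}
\begin{proof}
Each point $p$ lies in a smallest flat. It is the component of $\bigcap_{N_i\ni p}N_i$ containing $p$, or $\partial M$ if no $N_i$ contains $p$. Hence the strata are disjoint. By invariance of domain, a flat properly contained in a flat $x$ has smaller dimension and is nowhere dense in $x$. So $x^\circ$ is a non-empty open subset of $x$. Condition~(ii) follows from Lemma~\ref{l_local}(iii).

Since $\wtl\tau=\zeta\wtl\sigma$, the Eulerian condition is equivalent to $\wtl\tau\sigma=\zeta$. By~\eqref{e_tau} we have $\wtl\tau(x,\emptyset)=1-\chi(x)$. For non-empty flats $x\leq y$ in $\partial M$ we have $\tau(x,y)=1$. Hence $(\wtl\tau\sigma)(x,y)=(\wtl\zeta\sigma)(x,y)=1$ and
$$ (\wtl\tau\sigma)(x,\emptyset)=(-1)^{\dim x}\chi(x)+1-\chi(x)=1, $$
since $\chi(x)=0$ in odd dimension. For a non-empty flat $y\subseteq\partial M$, Lemma~\ref{l_local} gives $\tau(M,y)=0$ and $\sigma(M,y)=1$. Thus $(\wtl\tau\sigma)(M,y)=1$ and $(\wtl\tau\sigma)(M,\emptyset)=\chi(M^\circ)+1-\chi(M)=1$.
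\end{proof}

For a clean arrangement, the components of the strata form the Whitney stratification studied in~\cite{ER}. By Lemma~\ref{l_merge}, its $\cd$-index agrees with the one defined here.

\section{Coalgebraic techniques and the operator $\omega$}
\label{s_omega}

The linear operator $\omega$ of~\cite{BER} acts on an $\ab$-monomial by turning each factor $\av\bv$ into $2\dv$ and every other letter into $\cv$. Note that
\begin{equation}
\omega(uv)=\omega(u)\,\omega(v) \quad\text{if $u$ ends in $\bv$ or $v$ begins with $\av$.}
\label{e_mult}
\end{equation}
The coproduct $\Delta(w)=\sum_w w_{(1)}\otimes w_{(2)}$ of~\cite{ERc} sums over all ways to delete one letter from a monomial and split it at that place. Because the contributions of $\av$ and $\bv$ cancel in $\ev$, a word in $\ev$ and $\bv$ splits only at its letters $\bv$. Hence, as in~\cite[Theorem~2.5]{EGR},
\begin{equation}
\Delta(\Psi_f(x,z))=\sum_{x<y<z}\Psi_f(x,y)\otimes\Psi_f(y,z).
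\label{e_coproduct}
\end{equation}
Let $\kappa$ and $\wtl\kappa$ be the algebra maps with $\kappa(\av)=\ev$, $\wtl\kappa(\av)=-\ev$ and $\kappa(\bv)=\wtl\kappa(\bv)=0$.

The results of this section are known in substance. Proposition~\ref{p_omega} is the $\ab$-form of the description by Aguiar, Bergeron and Sottile~\cite{ABS} of Stembridge's map~\cite{Stembridge}. For $f=\zeta$ on a graded poset, see~\cite{BER,HSV}. We include a proof for arbitrary weights.

\begin{lemma}
\label{l_omega}
Every $\ab$-polynomial $w$ satisfies
$$ 2\omega(w)=\kappa(w)+\wtl\kappa(w)+2\sum_w\big(\kappa(w_{(1)})\,\bv+\wtl\kappa(w_{(1)})\,\av\big)\,\omega(w_{(2)}). $$
In particular, $\omega(\ev^m)$ equals $\ev^m$ for even $m$ and $0$ for odd $m$.
\end{lemma}
\begin{proof}
Put $t_j=\ev^j\bv+(-\ev)^j\av$. This is $\ev^j\cv$ for even $j$ and $-\ev^{j+1}$ for odd $j$. The following sum therefore telescopes:
$$ s_m=\sum_{j=0}^{m-1}t_j\,\cv^{m-1-j}=\cv^m-\tfrac12\big(\ev^m+(-\ev)^m\big). $$
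This is the assertion for $w=\av^m$. Every other monomial has the form $\av^m\bv v$, and by~\eqref{e_mult} it suffices to take $v=1$. The case $m=0$ reads $t_0=\cv$. For $i\geq1$ we have $\omega(\av^i\bv)=\cv^{i+1}-\cv^{i-1}\ev^2$. So for $m\geq1$, half of the right-hand side is
$$ \sum_{j=0}^{m-1}t_j\,\omega(\av^{m-1-j}\bv)+t_m=s_{m+1}-s_{m-1}\ev^2=\cv^{m+1}-\cv^{m-1}\ev^2=\omega(\av^m\bv). $$
The last statement follows from $\Delta(\ev^m)=0$.
\end{proof}

\begin{proposition}
\label{p_omega}
Let $(P,\rho,f)$ be a quasi-graded poset and let $g=\wtl f^{\,-1}f$. Then $\Psi_g(x,y)=2\,\omega(\Psi_f(x,y))$ for all $x<y$.
\end{proposition}
\begin{proof}
Regard $\Psi_f$ and $\Phi=2\omega(\Psi_f)$ as strictly triangular matrices indexed by $P$. Let $F$ be the matrix with entries $f(x,y)\ev^{\rho(x,y)}$, and define $\wtl F$ and $G$ likewise from $\wtl f$ and $g$. Then
$$ G=\wtl F^{-1}F, \qquad F-I=\ev\,\kappa(\Psi_f), \qquad I-\wtl F=\ev\,\wtl\kappa(\Psi_f). $$
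Apply Lemma~\ref{l_omega} and~\eqref{e_coproduct} to each entry of $\Psi_f$, and multiply by $\ev$ on the left. We obtain
$$ \ev\Phi=(F-I)(I+\bv\Phi)+(I-\wtl F)(I+\av\Phi), $$
that is, $\wtl F(I+\av\Phi)=F(I+\bv\Phi)$. Hence $\ev\Phi=(G-I)(I+\bv\Phi)$. After cancelling $\ev$ on the left, this is the recursion for $\Psi_g$ obtained by sorting chains according to their first step.
\end{proof}

\section{The induced stratification}
\label{s_main}

The {\em density} of an arrangement is the function $\theta=(\zeta+\tau)/2$. By~\eqref{e_tau}, for non-empty flats $x\leq y$,
\begin{equation}
\theta(x,y)=\frac{1+(-1)^{\dim x}\chi_p(x)}{2}, \qquad p\in y^\circ .
\label{e_theta}
\end{equation}
This depends only on the germ of the space $x$ at $p$. It is $1$ at a manifold point, $1/2$ at a boundary point, and $k/2$ where $k$ half-spaces are glued along their common boundary. Halving local Euler characteristics in this way is familiar from the work of McCrory and Parusi\'nski~\cite{MP} on constructible functions.

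\begin{theorem}
\label{t_main}
Let $P$ be an arrangement in the $n$-dimensional manifold $\hz=\partial M$, and assume that the induced stratification $T$ is Eulerian. This holds for every Whitney stratification and every manifold arrangement. Then
\begin{equation}
\Psi(T)^*=\chi(M)\cdot E_{n+1}+\sum_{\substack{x\in P,\ x>\hz\\ \dim x\text{ even}}}
\frac12\cdot\omega\big(\av\cdot\Psi_\theta(\hz,x)\cdot\bv\big)\cdot(\cv^2-2\dv)^{\dim(x)/2}\cdot\chi(x).
\label{e_main}
\end{equation}
\end{theorem}

We derive this from a statement in which the ambient space may also be singular.

\begin{proposition}
\label{p_general}
If an arrangement in $X$ has an Eulerian face poset $T$, then $\sigma=\wtl\theta^{\,-1}\theta$. Consequently $\Psi(T)^*=2\,\omega(\Psi_\theta(X,\emptyset))$.
\end{proposition}
\begin{proof}
Using $\wtl\sigma\sigma=\delta$ we have
$2\wtl\theta\sigma=(\wtl\zeta+\zeta\wtl\sigma)\sigma=\tau+\zeta=2\theta$.
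Now apply Proposition~\ref{p_omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Apply Proposition~\ref{p_general} to $P\cup\{M\}$. Sorting chains by their last step gives
$$ \Psi_\theta(M,\emptyset)=\theta(M,\emptyset)\,\ev^{n+1}+\sum_{x\in P-\{\emptyset\}}\theta(x,\emptyset)\,\Psi_\theta(M,x)\,\bv\,\ev^{\dim x}. $$
By~\eqref{e_mult} and Lemma~\ref{l_omega}, the operator $\omega$ kills the terms of all odd-dimensional flats, including $M$ when $n$ is even. For an even-dimensional flat, equation~\eqref{e_tau} gives $2\theta(x,\emptyset)=\chi(x)$. So an even-dimensional $x\in P$ contributes $\omega(\Psi_\theta(M,x)\,\bv)\,\ev^{\dim x}\chi(x)$ to $\Psi(T)^*$.

For each non-empty $y\in P$ we have $\theta(M,y)=1/2$ and $\theta(\hz,y)=1$. Let $x>\hz$ be non-empty. Pair each chain from $M$ to $x$ that omits $\hz$ with the chain obtained by inserting $\hz$. This gives
\begin{equation}
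\Psi_\theta(M,x)=\tfrac12(\ev+\bv)\,\Psi_\theta(\hz,x)=\tfrac12\,\av\,\Psi_\theta(\hz,x),
\label{e_pair}
\end{equation}
and produces the sum in~\eqref{e_main}. Finally, if $n$ is odd then $M$ contributes $\chi(M)\ev^{n+1}$. If $n$ is even then $\partial M$ contributes $\frac12\chi(\partial M)\,\cv\ev^n=\chi(M)\,\cv\ev^n$.
\end{proof}

\begin{corollary}
\label{c_manifold}
For every manifold arrangement in $\partial M$, clean or not, formula~\eqref{e_main} holds with the ordinary $\ab$-index $\Psi_\zeta(\hz,x)$. The same is true for every Whitney stratification whose flats satisfy $\chi_p(x)=(-1)^{\dim x}$ for all $p\in x$.
\end{corollary}

The clean case is~\cite[Theorem~7.3]{ER}. The local condition in the corollary cannot be weakened if the unweighted formula is to hold on every interval.

\begin{proposition}
Let $P$ be as in Theorem~\ref{t_main}. Then $\Psi_\sigma(x,y)=2\,\omega(\Psi_\zeta(x,y))$ for all non-empty $x<y$ in $P$ if and only if $\chi_p(x)=(-1)^{\dim x}$ for all $x\in P$ and $p\in x$.
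\end{proposition}
\begin{proof}
The weight of an interval is the coefficient of the pure power of $\av$ in its $\ab$-index. By Proposition~\ref{p_omega}, the first condition thus says that $\sigma=\wtl\zeta^{-1}\zeta$ on $P-\{\emptyset\}$. This means $\tau=\zeta$, which is the second condition by~\eqref{e_tau}.
\end{proof}

\begin{example}
Take a standard torus in $\Rrr^3$ and its tangent plane at a point $p$ of the inner equator. In $S^3=\partial B^4$ we obtain a torus and a sphere meeting in a figure eight $z$. Use these two surfaces, $z$ and $p$ as the proper non-empty flats. Among them the only density different from $1$ is $\theta(z,p)=2$. Hence $\Psi_\theta(\hz,p)=\ev^2+2\bv\ev+2\ev\bv+4\bv^2=\cv^2$, and
$$ \Psi(T)^*=\ev^4+2\dv\ev^2+\tfrac12\,\omega(\av\cv^2\bv)=\cv^4-\cv^2\dv+\cv\dv\cv+\dv\cv^2+2\dv^2 . $$
Without the density, the terms $\cv\dv\cv+\dv\cv^2$ would be missed.
\end{example}

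\section{The $\cd$-indexes of Whitney stratifications}
\label{s_range}

In this section $M$ is smooth. Let $H$ be the linear operator that deletes the last letter of an $\ab$-monomial, with $H(1)=0$. Then
$$ H(u\ev)=0,\qquad H(u\bv)=u,\qquad H(u\cv)=2u,\qquad H(u\dv)=u\cv . $$
Let $\ell(w)$ be the value of $w$ at $\av=1$, $\bv=0$. For a homogeneous $\cd$-polynomial it is the coefficient of the pure power of $\cv$. Put $g_k=\ell\circ H^k$, so that $g_k(\Psi(T)^*)=\fbar_{\{1,\ldots,k\}}$. Note that $\ell(E_m)=1$, and that $H(E_m)=0$ for $m\geq2$.

Call a homogeneous $\cd$-polynomial $w$ of degree $n+1$ {\em admissible} if it has integer coefficients and, for each $1\leq k\leq n$, either $g_k(w)>0$ or $H^k(w)=0$.

\begin{theorem}
\label{t_range}
Let $M$ be a compact smooth manifold with non-empty boundary of dimension $n$. A homogeneous $\cd$-polynomial $w$ of degree $n+1$ equals $\Psi(T)^*$ for some Whitney stratification $T$ of $\partial M$ if and only if $w$ is admissible and $\ell(w)=\chi(M)$.
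\end{theorem}

Chen and Yan~\cite{CY} proved a related realization theorem for Eulerian stratified polyhedra. In Theorem~\ref{t_range} the underlying manifold is prescribed. We begin with two lemmas.

\begin{lemma}
\label{l_H}
Let $w$ be a homogeneous integer $\cd$-polynomial of degree at least $2$. Then $H^2(w)/2$ is an integer $\cd$-polynomial. If $H(w)=0$ then $w=v\ev^2$ for an integer $\cd$-polynomial $v$ with $\ell(v)=\ell(w)$.
\end{lemma}
\begin{proof}
Write $w=u\cv+u'\dv$. Then $H(w)=2u+u'\cv$ and $H^2(w)=2H(u)+2u'$. If $H(w)=0$ then $v=-u'/2$ has integer coefficients and $w=v(\cv^2-2\dv)$.
\end{proof}

A {\em skeleton} in a smooth $n$-manifold is a compact Whitney stratified subset whose strata have dimension less than $n$. Its zero-dimensional strata are its {\em vertices}. A Whitney stratification of $\partial M$ consists of a skeleton and the components of its complement. A stratum $A$ of codimension $r=r(A)\geq1$ has a link $L_A$, which is a Whitney stratification of $S^{r-1}=\partial B^r$. Define
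\begin{equation}
\Lambda(K)=\sum_{A}\chi(A)\cdot\big(\Psi(L_A)^*\,\bv-(-1)^{r(A)}\,\bv\,\ev^{r(A)}\big)\cdot\ev^{\dim A},
\label{e_Lambda}
\end{equation}
where $A$ runs over the strata of the skeleton $K$. This depends only on a neighborhood of $K$, and it is additive on disjoint unions.

\begin{lemma}
\label{l_Lambda}
If $T$ is a Whitney stratification of $\partial M$ with skeleton $K$, then $\Psi(T)^*=\chi(M)E_{n+1}+\Lambda(K)$. For $n\geq1$ we have
$$ H(\Psi(T)^*)=H(\Lambda(K))=\sum_{p\text{ vertex}}\Psi(L_p)^* . $$
\end{lemma}
\begin{proof}
The link $L_A$ is a transverse section of the stratification, so it inherits the links between the strata above $A$. Thus the interval above $A$ in $T$ is the face poset of $L_A$, up to splitting strata into components. Its $\cd$-index is $\Psi(L_A)$ by Lemma~\ref{l_merge}. Sorting chains by their smallest non-empty stratum gives
$$ \Psi(T)^*=\chi(M)\,\ev^{n+1}+\chi(\partial M-K)\,\bv\ev^n+\sum_{A\subseteq K}\chi(A)\,\Psi(L_A)^*\,\bv\,\ev^{\dim A}. $$
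By Lemma~\ref{l_local}, $\chi(\partial M-K)=\chi(\partial M)-\sum_A(-1)^{r(A)}\chi(A)$. Also $\chi(M)\ev^{n+1}+\chi(\partial M)\bv\ev^n=\chi(M)E_{n+1}$. This proves the first identity. The second follows since $H$ kills every term ending in $\ev$.
\end{proof}

\begin{proposition}
\label{p_build}
The following statements hold.
\begin{itemize}
\item[$(A_n)$] For $n\geq2$, let $v$ be a homogeneous integer $\cd$-polynomial of degree $n-1$ with $\ell(v)=0$. Then $v\ev^2=\Lambda(K)$ for a skeleton $K\subseteq\Rrr^n$ without vertices.
\item[$(B_n)$] For $n\geq0$, let $w$ be admissible of degree $n+1$ with $\ell(w)=0$. Then $w=\Lambda(K)$ for a skeleton $K\subseteq\Rrr^n$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $n$. Locally, all sets below are built from Whitney stratified sets by taking products and straight cones over compact stratified subsets of a sphere. Both operations preserve the Whitney conditions.

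In $(B_0)$ and $(A_2)$ the polynomial is zero, and we take $K=\emptyset$. In $(B_1)$ we have $w=g\dv$ with $g\geq0$, and we take $g$ points.

To prove $(A_n)$ for $n\geq3$, let $z=\cv^{n-1}-E_{n-1}$. Then $\ell(z)=0$ and $g_k(z)=2^k$ for $1\leq k\leq n-2$. For a large integer $m$, both $v+mz$ and $mz$ are admissible. By $(B_{n-2})$ they equal $\Lambda(K_1)$ and $\Lambda(K_2)$ for skeleta in $\Rrr^{n-2}$. Choose disjoint compact surfaces $D_1,D_2\subseteq\Rrr^2$, a disc and a disc with two holes. Stratify each by its interior and its boundary circles. The skeleton
$$ K=(D_1\times K_1)\cup(D_2\times K_2) $$
has no vertices. Strata with a circle factor have Euler characteristic zero, and the stratum ${\rm int}(D_i)\times A$ has link $L_A$. Hence~\eqref{e_Lambda} gives
$$ \Lambda(K)=\big(\chi(D_1)\Lambda(K_1)+\chi(D_2)\Lambda(K_2)\big)\,\ev^2=v\ev^2 . $$

Now consider $(B_n)$ for $n\geq2$. It suffices to find $K$ with $H(\Lambda(K))=H(w)$. Indeed, by Lemma~\ref{l_H} and $(A_n)$, the difference $w-\Lambda(K)$ is then supplied by a disjoint skeleton. If $H(w)=0$, take $K=\emptyset$. Otherwise $g=g_1(w)\geq1$. Put
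$$ u=H(w)-(g-1)E_n, \qquad t=H^2(w)/2 . $$
Then $\ell(u)=1$ and $H(u)=2t$. An isolated point contributes $E_n$ to the sum in Lemma~\ref{l_Lambda}. Since we may add $g-1$ isolated points, it is enough to construct a skeleton with a single vertex $p$ such that $\Psi(L_p)^*=u$. This takes two steps.

First we construct a skeleton $K_0$ with a single vertex $p$, conical in a chart around $p$, whose link $L_0$ at $p$ satisfies $H(\Psi(L_0)^*)=2t$. If $t=0$, take $K_0=\{p\}$. Otherwise $t$ is an integer polynomial and $h=\ell(t)\geq1$. The polynomial $t-hE_{n-1}$ is admissible. Indeed, it is zero for $n=2$, and for $n\geq3$ and $k\geq1$ its image under $H^k$ is $H^{k+2}(w)/2$. By $(B_{n-2})$ it equals $\Lambda(J)$ for a skeleton $J\subseteq\Rrr^{n-2}\subseteq S^{n-2}$. The corresponding stratification $L'$ of $S^{n-2}$ has
$$ \Psi(L')^*=t-(h-1)E_{n-1}. $$
Let $C\subseteq\Rrr^{n-1}$ be the closed cone over $J$ with apex $0$, where $C=\{0\}$ if $J$ is empty. Embed $S^1\times\Rrr^{n-1}$ as an open subset of $\Rrr^n$. In $S^1\times C$ declare one point $p\in S^1\times\{0\}$ to be a stratum. It is the only vertex, and the set is conical near $p$ in the product coordinates. Inside a small convex cone at $p$ that meets this set only in $p$, add $h-1$ loops based at $p$. Choose them straight near $p$, with all $2h-2$ directions distinct, and smooth and disjoint elsewhere. Call the result $K_0$. Its link $L_0$ has two vertices with link $L'$, and $2h-2$ vertices whose links have empty skeleton. By Lemma~\ref{l_Lambda},
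$$ H(\Psi(L_0)^*)=2\Psi(L')^*+(2h-2)E_{n-1}=2t . $$

Second we correct the link. By Lemma~\ref{l_H}, $u-\Psi(L_0)^*=v\ev^2$, where $v$ is an integer polynomial of degree $n-2$ with $\ell(v)=0$. If $n=2$ then $v=0$ and we are done. Otherwise $(A_{n-1})$ gives a skeleton $J'\subseteq\Rrr^{n-1}$ without vertices such that $\Lambda(J')=v\ev^2$. Take a small sphere around $p$ within the conical chart, and place $J'$ in a coordinate ball of this sphere that misses $K_0$. Add to $K_0$ the closed cone over $J'$ with apex $p$. This creates no new vertex. By Lemma~\ref{l_Lambda}, the link at $p$ now has reversed $\cd$-index $\Psi(L_0)^*+\Lambda(J')=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_range}]
Let $w=\Psi(T)^*$. It has integer coefficients, and $\ell(w)=\chi(M)$. For $1\leq k\leq n$, the operator $H^k$ kills every chain that omits one of the dimensions $0,\ldots,k-1$. Therefore
$$ H^k(w)=\sum_{\substack{A_0<\cdots<A_{k-1}\\ \dim A_i=i}}\zetabar(A_0,A_1)\cdots\zetabar(A_{k-2},A_{k-1})\cdot\Psi(L_{A_{k-1}})^* . $$
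Each weight here is the cardinality of a finite set, and $\ell(\Psi(L_A)^*)=1$. So $g_k(w)\geq0$, and equality forces $H^k(w)=0$.

Conversely, let $w$ be admissible with $\ell(w)=\chi(M)$. Apply $(B_n)$ to $w-\chi(M)E_{n+1}$, place the resulting skeleton in a chart of $\partial M$, and use Lemma~\ref{l_Lambda}.
\end{proof}

\begin{corollary}
\label{c_hull}
For $n\geq1$, the closed convex hull of the polynomials $\Psi(T)^*$, where $T$ runs over the Whitney stratifications of $\partial M$, is
$$ {\cal P}(M)=\{w \;:\; \ell(w)=\chi(M),\ g_1(w)\geq0,\ \ldots,\ g_n(w)\geq0\}. $$
Here $w$ ranges over real $\cd$-polynomials of degree $n+1$. None of the $n$ inequalities is redundant.
\end{corollary}
\begin{proof}
We have $g_i(\cv^{n-k}\dv\cv^{k-1})=0$ for $i<k$, and the value is $2^{k-1}$ for $i=k$. Hence $g_0=\ell,g_1,\ldots,g_n$ are linearly independent. The set ${\cal P}(M)$ is a rational cone with apex $\chi(M)E_{n+1}$. By Theorem~\ref{t_range} it contains every $\Psi(T)^*$, and its apex and all lattice points of its relative interior occur.
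\end{proof}

\section{Inequalities for manifold arrangements}
\label{s_ineq}

Let $n\geq1$. For a manifold arrangement ${\cal A}$ in any $n$-manifold, put
\begin{equation}
\Lambda({\cal A})=\sum_{\hz<x<\emptyset}\tfrac12\,\omega\big(\av\,\Psi_\zeta(\hz,x)\,\bv\big)\,\ev^{\dim x}\,\chi(x).
\label{e_LambdaA}
\end{equation}
Odd-dimensional flats contribute zero. So in $\partial M$ we have $\Psi(T)^*=\chi(M)E_{n+1}+\Lambda({\cal A})$ by Corollary~\ref{c_manifold}. Arrangements in $\Rrr^n$ can be placed in disjoint charts of $\partial M$, and then their polynomials $\Lambda$ add. We will use that the closed convex hull of an additive monoid in a real vector space is the closed convex cone it generates.

\subsection{Topological arrangements}

\begin{theorem}
\label{t_top}
For every $M$, the closed convex hull of the polynomials $\Psi(T)^*$ induced by manifold arrangements in $\partial M$ is ${\cal P}(M)$.
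\end{theorem}

Spheres suffice for the proof. By a {\em sphere lattice} in $S^{m-1}$ we mean a finite family $L$ of subsets that contains $S^{m-1}$ and $\emptyset$, is closed under intersection, and whose non-empty members are homeomorphic to spheres. It is an arrangement in $\partial B^m$. We have $\theta=1$ throughout $L$, and $\theta(B^m,y)=1/2$ for all $y\in L$, including $y=\emptyset$. Hence~\eqref{e_pair} also holds for $x=\emptyset$. By Proposition~\ref{p_general}, the induced stratification has reversed $\cd$-index
$$ \Omega(L)=\omega\big(\av\,\Psi_\zeta(\hz,\emptyset)\big). $$
For clean arrangements this is~\cite[Theorem~8.1]{ER}.

\begin{proposition}
\label{p_spheres}
For $m\geq1$, the closed convex cone ${\cal C}_m$ generated by the polynomials $\Omega(L)$ of sphere lattices in $S^{m-1}$ consists of all $\cd$-polynomials of degree $m$ with $g_0,\ldots,g_{m-1}\geq0$.
\end{proposition}
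\begin{proof}
When all flats are manifolds, $\sigma(x,y)=2$ for non-empty $x<y$ with $\rho(x,y)=1$. Hence each $g_k$ is nonnegative on ${\cal C}_m$.

Let $L_1$ and $L_2$ be sphere lattices in $S^{p-1}$ and $S^{q-1}$. In the join $S^{p-1}*S^{q-1}$, the members of $L_2$ and the sets $x*S^{q-1}$ for $x\in L_1$ form a sphere lattice. Its ordinary $\ab$-index is $\Psi(L_1)\,\av\,\Psi(L_2)$. By~\eqref{e_mult}, its polynomial $\Omega$ is $\Omega(L_1)\Omega(L_2)$; compare the join of posets in~\cite{Stanley}. Thus ${\cal C}_p\,{\cal C}_q\subseteq{\cal C}_{p+q}$. We have $\cv\in{\cal C}_1$. Also $\dv\in{\cal C}_2$, since $j$ pairs of points on a circle give $\cv^2+(2j-2)\dv$. It follows that the spaces ${\cal I}_m={\cal C}_m\cap(-{\cal C}_m)$ form a two-sided ideal ${\cal I}$ of $\Rrr\langle\cv,\dv\rangle$.

Next we exhibit two elements of ${\cal I}$. For $n=3,4$ put $z_n=\frac12\omega(\av\ev^{n-3}\bv)\,\ev^2$, so that
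$$ z_3=\dv\ev^2, \qquad z_4=(\cv\dv-\dv\cv)\,\ev^2 . $$
Consider arrangements in $S^n$ whose proper non-empty flats are $2$-spheres and points. In~\eqref{e_LambdaA} each sphere contributes $2z_n$. A point $p$ on $i$ of the spheres has $\Psi_\zeta(\hz,p)=\ev^{n-1}+i\,\ev^{n-3}\bv\ev$. Since $\omega(\ev\bv)=-\ev^2$, it contributes $\pi_n-iz_n$, where $\pi_n=\frac12\omega(\av\ev^{n-1}\bv)$. Many disjoint spheres show that $z_n\in{\cal C}_{n+1}$.

For the opposite sign, choose points $q_r^{\pm}$ for $1\leq r\leq j$ and $o_{rs}$ for $1\leq r<s\leq j$ in $\Rrr^3\subseteq S^n$, no four of them coplanar. Take the ball of radius $\epsilon$ around $o_{rs}$ and form its convex hull with each of the four points $q_r^\pm,q_s^\pm$ in turn. Let $S_{rs}$ be the boundary of the union of these four convex bodies. The radial function of the union about $o_{rs}$ is the maximum of four positive continuous functions, so $S_{rs}$ is a $2$-sphere. The segments from the centers to their four points meet only in common endpoints. Hence for small $\epsilon$ the sphere $S_{rs}$ contains exactly the pairs $\{q_r^\pm\}$ and $\{q_s^\pm\}$, and two spheres meet only in a shared pair. The spheres and the pairs generate a sphere lattice $L$ with
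$$ \Omega(L)=E_{n+1}+2\binom j2 z_n+2j\big(\pi_n-(j-1)z_n\big)=E_{n+1}+2j\pi_n-j(j-1)z_n . $$
Dividing by $j^2$ and letting $j$ grow gives $-z_n\in{\cal C}_{n+1}$. Thus $z_3,z_4\in{\cal I}$, and so $\dv\ev^2,\dv\cv\ev^2\in{\cal I}$.

The identity $\dv\cv^{i+2}\ev^2=\dv\ev^2\cv^i\ev^2+2\dv\dv\cv^i\ev^2$ now shows by induction that $\dv\cv^i\ev^2\in{\cal I}$ for all~$i$. Therefore $v\ev^2\in{\cal I}$ for every monomial $v$ containing $\dv$. Every $\cd$-polynomial of degree $m\geq2$ has the form $u\cv+v\ev^2$. So the codimension of ${\cal I}_m$ exceeds that of ${\cal I}_{m-1}$ by at most one, and it is at most $m$.

Finally, consider the map $\gamma=(g_0,\ldots,g_{m-1})$, which vanishes on ${\cal I}_m$. The trivial sphere lattice maps to $(1,0,\ldots,0)$. For $1\leq k\leq m-1$, take a flag $V_0\subset\cdots\subset V_{k-1}$ in $\Rrr^m$ with $\dim V_i=i$, and $j$ distinct $k$-dimensional subspaces containing $V_{k-1}$. Their unit spheres give $g_i=2^i$ for $i<k$, $g_k=2^kj$, and $g_i=0$ for $k<i<m$. Hence $\gamma$ is onto, and its kernel is ${\cal I}_m$ by the bound on the codimension. The cone $\gamma({\cal C}_m)$ is therefore closed. Letting $j$ grow shows that it contains all unit vectors.
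\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_top}]
The inequalities $g_k\geq0$ hold for the reason given at the start of the previous proof. The proper members of a sphere lattice $L$ in $S^n$ miss some point. They thus form a manifold arrangement in $\Rrr^n$, and by Lemma~\ref{l_merge} it has $\Lambda=\Omega(L)-E_{n+1}$. So the closed cone generated by the polynomials $\Lambda$ of arrangements in $\Rrr^n$ contains the image of ${\cal C}_{n+1}$ under $w\mapsto w-\ell(w)E_{n+1}$. By Proposition~\ref{p_spheres}, it contains every $w$ with $\ell(w)=0$ and $g_1(w),\ldots,g_n(w)\geq0$.
\end{proof}

\subsection{Clean arrangements}

A finite family of proper linear subspaces of $\Rrr^n$ is {\em essential} if its intersection is $\{0\}$. Its intersection lattice $L$ can be viewed as a sphere lattice in $S^{n-1}$. Let ${\cal S}_n$ be the set of all finite sums, possibly empty, of the polynomials $\Omega(L)$ of such families. Define ${\cal Z}_n$ in the same way using only hyperplanes. By~\cite{BER}, the generators of ${\cal Z}_n$ are the $\cd$-indexes of the $n$-dimensional zonotopes. Billera, Ehrenborg and Readdy~\cite{BERz} proved that these generate, as an abelian group, all homogeneous polynomials of degree $n$ in $\Zzz\langle\cv,2\dv\rangle$.

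\begin{theorem}
\label{t_clean}
Let $n\geq1$.
\begin{itemize}
\item[(i)] A homogeneous integer $\cd$-polynomial $w$ of degree $n+1$ equals $\Psi(T)^*$ for a clean arrangement in the boundary of some compact smooth manifold if and only if $H(w)\in{\cal S}_n$ and the coefficient of each monomial with $k\geq1$ letters $\dv$ is divisible by $2^{k-1}$.
\item[(ii)] For each fixed smooth $M$, the closed convex hull of the polynomials $\Psi(T)^*$ of clean arrangements in $\partial M$ consists of all $w$ such that $\ell(w)=\chi(M)$ and $H(w)$ lies in the closed convex cone generated by ${\cal S}_n$.
\end{itemize}
Both statements hold for clean arrangements of codimension one, with ${\cal Z}_n$ in place of ${\cal S}_n$.
\end{theorem}

The necessity of the divisibility condition is due to Ehrenborg and Readdy~\cite[Section~7]{ER}.

\begin{proof}
The constructions below preserve codimension, so one argument covers both cases. Let ${\cal L}_n$ be the group of homogeneous $w$ of degree $n+1$ with $\ell(w)=0$ and $2w\in\Zzz\langle\cv,2\dv\rangle$. By~\eqref{e_LambdaA}, we have $\Lambda({\cal A})\in{\cal L}_n$.

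Considering the last letter of a monomial $\av u$ shows that $H(\frac12\omega(\av u\bv))=\omega(\av u)$. Hence
\begin{equation}
H(\Lambda({\cal A}))=\sum_{\dim p=0}\omega\big(\av\,\Psi_\zeta(\hz,p)\big).
\label{e_vertices}
\end{equation}
If ${\cal A}$ is clean, then $[\hz,p]$ is the intersection lattice of the linear model at $p$, which is essential. So the sum lies in ${\cal S}_n$. This proves necessity in both parts.

For $w\in{\cal L}_n$ write $2w=u\cv+v\cdot2\dv$ with $u,v\in\Zzz\langle\cv,2\dv\rangle$. Then $H(w)=u+v\cv$ lies in $\Zzz\langle\cv,2\dv\rangle$, and $H(w)=0$ means $2w=-v\ev^2$. The kernel of $H$ on ${\cal L}_n$ is therefore ${\cal L}_{n-2}\,\ev^2$ for $n\geq3$, and it is zero for $n\leq2$. Note also that for a closed connected surface $Y$, equation~\eqref{e_LambdaA} gives
\begin{equation}
\Lambda(Y\times{\cal A})=\chi(Y)\cdot\Lambda({\cal A})\cdot\ev^2 .
\label{e_product}
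\end{equation}

Let ${\cal M}_n$ be the set of all $\Lambda({\cal A})$ for clean arrangements in closed $n$-manifolds. It is a monoid under disjoint union. We prove by induction that
$$ {\cal M}_n=\{w\in{\cal L}_n \;:\; H(w)\in{\cal S}_n\} $$
and that ${\cal M}_n$ generates the group ${\cal L}_n$. Given an essential family $\{V_i\}$ in $\Rrr^n$, the projectivizations of the spaces $V_i\oplus\Rrr$ form a clean arrangement in $\Rrr P^n$. It has exactly one zero-dimensional flat, with linear model $\{V_i\}$. By~\eqref{e_vertices}, $H({\cal M}_n)={\cal S}_n$. For $n\geq3$, apply~\eqref{e_product} to surfaces with $\chi(Y)=1$ and $\chi(Y)=-1$. This shows that ${\cal M}_n$ contains $\pm{\cal M}_{n-2}\,\ev^2$, and hence ${\cal L}_{n-2}\,\ev^2$ by induction. Thus ${\cal M}_n$ contains the kernel of $H$ on ${\cal L}_n$, which proves the displayed equality. The group generated by ${\cal M}_n$ contains this kernel, and by~\cite{BERz} its image contains $H({\cal L}_n)$. So this group is ${\cal L}_n$.

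An arrangement in a closed manifold $N$ is also an arrangement in $\partial(N\times[0,1])$. Adding disjoint balls and handlebodies of Euler characteristic $-1$ gives $\chi(M)$ any integer value without changing $\Lambda$. This proves~(i).

For~(ii), let ${\cal K}_n$ be the closed convex cone generated by the polynomials $\Lambda({\cal A})$ of clean arrangements in $\Rrr^n$. The unit spheres of the spaces $V_i\oplus\Rrr$ miss a point of $S^n$, so they form a clean arrangement in $\Rrr^n$. It has two zero-dimensional flats, each with linear model $\{V_i\}$. Hence $H({\cal K}_n)\supseteq{\cal S}_n$. For $n\geq3$ and orientable $Y$, the product $Y\times\Rrr^{n-2}$ embeds in $\Rrr^n$ as an open set. Taking $\chi(Y)=\pm2$ in~\eqref{e_product} gives ${\cal K}_n\supseteq\pm{\cal K}_{n-2}\,\ev^2$. The induction above, now over $\Rrr$, shows that ${\cal K}_n$ spans the hyperplane $\ell=0$ and contains the kernel of $H$ on it. So $H({\cal K}_n)$ is closed, and ${\cal K}_n$ is the full preimage in this hyperplane of the closed cone generated by ${\cal S}_n$.
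\end{proof}

\begin{corollary}
\label{c_four}
For clean arrangements in a fixed $\partial M$ of dimension $n\leq3$, the list~\eqref{e_ineq} is complete. For $n=4$, a complete and irredundant list consists of~\eqref{e_ineq} together with
$$ \fbar_{\{1,2\}}+\fbar_{\{1,4\}}\geq0 . $$
\end{corollary}
\begin{proof}
For $n\leq3$ the $\cd$-polynomials of degree $n$ form a space of dimension $n$. The linear examples at the end of the proof of Proposition~\ref{p_spheres} show that ${\cal S}_n$ generates the cone $g_0,\ldots,g_{n-1}\geq0$.

Let $n=4$, and let $m_S$ count the flags of subspaces in $L$ with set of dimensions $S$. The induced stratification of $S^3$ has
$$ \fbar_{\{1\}}=2m_1,\quad \fbar_{\{1,2\}}=4m_{12},\quad \fbar_{\{1,2,3\}}=8m_{123},\quad \fbar_{\{3\}}=2(m_3-m_{13}+m_{123}). $$
The last equality is Euler's relation on each $2$-sphere. If a line of $L$ lies in at least two hyperplanes of $L$, then each of them contains a plane of $L$ through that line. Hence $m_{13}\leq m_1+m_{123}$, and
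$$ q=\tfrac12\big(\fbar_{\{1\}}+\fbar_{\{3\}}\big)=m_1+m_3+m_{123}-m_{13}\geq0 . $$
The vector $(1,m_1,m_{12},m_{123},q)$ is thus a nonnegative linear image of $\Omega(L)$. It takes the following values, where $\{0\}$ is always adjoined to the family.
\begin{center}
\begin{tabular}{ll}
no other subspace & $(1,0,0,0,0)$\\
a hyperplane and $j$ lines in it & $(1,j,0,0,1)$\\
a line and $j$ planes containing it & $(1,1,j,0,1)$\\
a plane, $j$ lines in it and $j$ hyperplanes containing it & $(1,j,j,j^2,2j)$\\
a plane and $j$ hyperplanes containing it & $(1,0,0,0,j)$
\end{tabular}
\end{center}
After scaling, these tend to the five unit vectors. The $\cd$-polynomials of degree $4$ form a space of dimension $5$. So the five functionals are coordinates, and ${\cal S}_4$ generates the closed orthant. The flag number $\fbar_S$ of $H(w)^*$ is the flag number $\fbar_{\{1\}\cup(S+1)}$ of $w^*$. The result now follows from Theorem~\ref{t_clean}(ii).
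\end{proof}

By Theorem~\ref{t_top}, every four-dimensional $\partial M$ carries manifold arrangements that violate the extra inequality. Corollary~\ref{c_manifold} therefore produces $\cd$-indexes that no clean arrangement has.

\section{Concluding remarks}

For clean arrangements in dimension $n\geq5$ we have not given an explicit list of inequalities. Theorem~\ref{t_clean} shows that finding one is equivalent to describing the closed cone generated by the $\cd$-indexes of real subspace arrangements. In codimension one it is equivalent to finding all linear inequalities for the flag vectors of zonotopes.

For manifold arrangements in a fixed boundary, our results concern the convex hull of the $\cd$-indexes and do not identify every lattice point that occurs. The proof of Theorem~\ref{t_clean}(i) uses the freedom to choose the ambient manifold. Which further conditions appear when it is required to be a sphere?

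The spheres used in Proposition~\ref{p_spheres} have cone points. Smooth arrangements with tangencies lie between the two classes of Section~\ref{s_ineq}, and Corollary~\ref{c_manifold} computes their $\cd$-indexes. What are the linear inequalities for this intermediate class?

\begin{thebibliography}{99}

\bibitem{ABS} {\sc M.\ Aguiar, N.\ Bergeron and F.\ Sottile,} Combinatorial Hopf algebras and generalized Dehn--Sommerville relations, {\it Compos.\ Math.} {\bf 142} (2006), 1--30.

\bibitem{Bayer} {\sc M.\ Bayer,} The $cd$-index: a survey, arXiv:1901.04939.

\bibitem{BK} {\sc M.\ Bayer and A.\ Klapper,} A new index for polytopes, {\it Discrete Comput.\ Geom.} {\bf 6} (1991), 33--47.

\bibitem{BER} {\sc L.\ J.\ Billera, R.\ Ehrenborg and M.\ Readdy,} The $\cv$-$2\dv$-index of oriented matroids, {\it J.\ Combin.\ Theory Ser.\ A} {\bf 80} (1997), 79--105.

\bibitem{BERz} {\sc L.\ J.\ Billera, R.\ Ehrenborg and M.\ Readdy,} The $\cd$-index of zonotopes and arrangements, in {\it Mathematical Essays in Honor of Gian-Carlo Rota}, Birkh\"auser, 1998, 23--40.

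\bibitem{Bredon} {\sc G.\ Bredon,} {\it Sheaf Theory}, second edition, Springer, 1997.

\bibitem{CY} {\sc B.\ Chen and M.\ Yan,} Eulerian stratification of polyhedra, {\it Adv.\ in Appl.\ Math.} {\bf 21} (1998), 22--57.

\bibitem{Deshpande} {\sc P.\ Deshpande,} On a generalization of Zaslavsky's theorem for hyperplane arrangements, arXiv:1111.1251.

\bibitem{DMS} {\sc G.\ Dorpalen-Barry, J.\ Maglione and C.\ Stump,} The Poincar\'e-extended $\ab$-index, arXiv:2301.05904.

\bibitem{EGR} {\sc R.\ Ehrenborg, M.\ Goresky and M.\ Readdy,} Euler flag enumeration of Whitney stratified spaces, {\it Adv.\ Math.} {\bf 268} (2015), 85--128.

\bibitem{ERc} {\sc R.\ Ehrenborg and M.\ Readdy,} Coproducts and the $\cd$-index, {\it J.\ Algebraic Combin.} {\bf 8} (1998), 273--299.

\bibitem{ER} {\sc R.\ Ehrenborg and M.\ Readdy,} Manifold arrangements, {\it J.\ Combin.\ Theory Ser.\ A} {\bf 125} (2014), 214--239; arXiv:1210.0910.

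\bibitem{ERS} {\sc R.\ Ehrenborg, M.\ Readdy and M.\ Slone,} Affine and toric hyperplane arrangements, {\it Discrete Comput.\ Geom.} {\bf 41} (2009), 481--512.

\bibitem{GWPL} {\sc C.\ Gibson, K.\ Wirthm\"uller, A.\ du Plessis and E.\ Looijenga,} {\it Topological Stability of Smooth Mappings}, Lecture Notes in Math.\ 552, Springer, 1976.

\bibitem{GM} {\sc M.\ Goresky and R.\ MacPherson,} {\it Stratified Morse Theory}, Springer, 1988.

\bibitem{HSV} {\sc E.\ Hoster, C.\ Stump and L.\ Vecchi,} Extending the $\ab$-index, arXiv:2510.00951.

\bibitem{MP} {\sc C.\ McCrory and A.\ Parusi\'nski,} Algebraically constructible functions, {\it Ann.\ Sci.\ \'Ecole Norm.\ Sup.} {\bf 30} (1997), 527--552.

\bibitem{ST} {\sc F.\ Saliola and H.\ Thomas,} Oriented interval greedoids, {\it Discrete Comput.\ Geom.} {\bf 47} (2012), 64--105.

\bibitem{Stanley} {\sc R.\ P.\ Stanley,} Flag $f$-vectors and the $cd$-index, {\it Math.\ Z.} {\bf 216} (1994), 483--499.

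\bibitem{Stembridge} {\sc J.\ Stembridge,} Enriched $P$-partitions, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 349} (1997), 763--788.

\bibitem{Zaslavsky} {\sc T.\ Zaslavsky,} A combinatorial analysis of topological dissections, {\it Adv.\ Math.} {\bf 25} (1977), 267--285.

\end{thebibliography}

\end{document}
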